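\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\title{Explicit Lyapunov functions for\\ three strongly pinned oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three oscillators with pinning potential $|q|^{2k}/2k$ and
harmonic coupling, the outer two being attached to heat baths at arbitrary
temperatures. Hairer and Mattingly showed that for $k>3/2$ this system has a
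Lyapunov function, and hence an invariant measure. We give a short,
self-contained proof of their theorem, valid for every $k>1$. No effective
dynamics is needed. The Lyapunov function is given by a closed formula, its
drift is read off from four applications of the product rule, and the sign of
the leading term comes from the convexity of a function of one variable.
\end{abstract}

\section{Introduction}

A mechanical system that is heated everywhere but damped only at its boundary,
or heated and damped at its boundary at two different temperatures, has in
general no explicit stationary state. To show that it has one at all, one must
explain how energy stored in the bulk finds its way out. This is hardest when
the pinning of the particles is stiffer than their interaction, and the
smallest chain that displays the difficulty has the Hamiltonian
\[
H=\sum_{j=0}^2\Bigl(\frac{p_j^2}{2}+\frac{|q_j|^{2k}}{2k}\Bigr)
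 +\frac{(q_0-q_1)^2}{2}+\frac{(q_2-q_1)^2}{2}\;,\qquad k>1\;.
\]
Given $\gamma_0,\gamma_2,T_0,T_2>0$ and independent Wiener processes
$w_0,w_2$, the dynamics is
\begin{equation}\label{e:main}
\begin{aligned}
dq_j&=p_j\,dt\;,\qquad dp_1=-\partial_{q_1}H\,dt\;,\\
dp_i&=-\partial_{q_i}H\,dt-\gamma_ip_i\,dt+\sqrt{2\gamma_iT_i}\,dw_i\;.
\end{aligned}
\end{equation}
Here $j\in\{0,1,2\}$ and, as everywhere below, $i\in\{0,2\}$. The generator
$\CL$ of \eqref{e:main} satisfies
\begin{equation}\label{e:LH}
\CL H=\sum_i\gamma_i(T_i-p_i^2)\;,
\end{equation}
a formula in which the middle oscillator does not appear.

Chains whose interaction is at least as stiff as their pinning are well
understood, see \cite{EPR99a,EPR99b,EH00,RT02,Car07,CEHR18}. In the opposite
regime a very energetic oscillator moves too fast for its neighbours to follow,
and it forms a long-lived \emph{breather}. The principal result of Hairer and
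Mattingly \cite[Section~5.2]{HM09} is that, for $k>3/2$, there is nevertheless
a function $\CV$ with
\begin{equation}\label{e:goal}
\CV\ge cH^{\alpha}-C\;,\qquad \CL\CV\le C-cH^{\alpha'}
\end{equation}
for some positive $c,C,\alpha,\alpha'$. Their averaging method was refined in
\cite{Hai09} for two oscillators, one of them forced but undamped, and in
\cite{CEP15,CE16} for three and four rotors. A more algebraic construction of
Lyapunov functions for damped chains is given in \cite{DLS24}, but it does not
allow for noise. We know of no proof of \eqref{e:goal} other than the original
one.

That proof has two stages. The first derives effective equations for the outer
oscillators. It uses two different changes of variables, and a cutoff
depending on the ratio of the energies when $k<2$. The second corrects $H^n$
by products of $H^{n-1}$ with compensators, which come from three Poisson
equations.

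In Theorem~\ref{theo:main} below we prove \eqref{e:goal} directly, for all
$k>1$. The exponents are $\alpha=n$ and $\alpha'=n-2+\frac2k$ for any even
$n\ge2$, the same as come out of the proof in \cite{HM09}. The argument is
short for three reasons.
\begin{enumerate}
\item The dissipation rate is never replaced by its average. Instead, an
explicit product turns it into a quantity that is positive \emph{pointwise}.
\item For $k<2$, where the effective equations are most delicate, no separate
control of the outer oscillators is needed. It is enough to add a cross term
to $H$.
\item For $k\ge2$, we correct $H$ before raising it to a power, and we leave
the positions unchanged. The corrected energy is affine in $p_0$ and $p_2$,
and its drift takes one line.
\end{enumerate}

Several ingredients are borrowed. From \cite{HM09} we take the two
compensators (our $a$ and $b$ are, up to sign and a cutoff, their $\Phi$ and
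$\Phi^{(2)}$) and, for $k\ge2$, the ideas of subtracting the outer energies
from $H$ and of absorbing errors into a high power of these energies.
Averaging first and applying a nonlinear function afterwards is the order
followed in \cite{CEP15}. Cross terms of the form $qp$ are classical for
Langevin equations \cite{MSH02}, and products of a quantity with its time
derivative are a standard device in hypocoercivity \cite{Vil09} and in
\cite{DLS24}. No result from these works is used in the proofs.

Section~\ref{sec:formal} explains the mechanism informally.
Section~\ref{sec:comp} constructs the compensators and lists the identities
they satisfy. Section~\ref{sec:exist} proves \eqref{e:goal} and deduces that
\eqref{e:main} has an invariant measure. It ends with a proof of uniqueness
for $k>3/2$ that does not require the potential to be smooth.

\section{A formal computation}\label{sec:formal}

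This section serves only as motivation. Suppose that the middle oscillator has
a large energy $E$. Then $q_1$ oscillates with amplitude of order $E^{1/2k}$
and frequency of order $E^{1/2-1/2k}$. At such a frequency its neighbours
respond like free particles, so that $p_i$ and $q_i$ acquire oscillating parts
$a$ and $b$ with
\[
\dot a=q_1\;,\qquad \dot b=a\;.
\]
Their amplitudes are of order $E^{1/k-1/2}$ and $E^{3/2k-1}$. By \eqref{e:LH},
the baths then extract energy at the additional rate $(\gamma_0+\gamma_2)a^2$,
which is of order $E^{2/k-1}$, as predicted in \cite{HM09}.

This rate vanishes twice in each period, so it cannot be used as it stands.
However,
\[
a^2-\hf\frac{d}{dt}(ab)=\hf(a^2-q_1b)\;.
\]
If $q_1$ were a sine wave, the right-hand side would be a positive constant.
For the true motion it is still strictly positive, because $b$ always has the
sign opposite to $q_1$.

When $k<2$ the rate $E^{2/k-1}$ is large. It beats the terms $\gamma_iT_i$ in
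\eqref{e:LH}, and it suffices to recover a small fraction of it. When $k\ge2$
it is bounded, so the terms $\gamma_iT_i$ have to be cancelled exactly. This
is why the proof has two cases.

\section{Compensators}\label{sec:comp}

We write $c,C$ for positive constants that may change from line to line but do
not depend on $(p,q)$. Both $x\les y$ and $x=O(y)$ mean $|x|\le Cy$. With
\[
V(q)=\frac{|q|^{2k}}{2k}+\frac{q^2}{2}\;,\qquad f_i=V'(q_i)+\gamma_ip_i\;,
\qquad X=p_1\partial_{q_1}-q_1|q_1|^{2k-2}\partial_{p_1}\;,
\]
the generator is
\[
\CL=X+(q_0+q_2-2q_1)\,\partial_{p_1}
 +\sum_i\bigl(p_i\partial_{q_i}+(q_1-f_i)\,\partial_{p_i}
 +\gamma_iT_i\,\partial_{p_i}^2\bigr)\;.
\]
It obeys the ordinary product rule whenever one factor is independent of $p_0$
and $p_2$, and for integers $m\ge2$,
\begin{equation}\label{e:power}
\CL g^m=mg^{m-1}\CL g+m(m-1)g^{m-2}\sum_i\gamma_iT_i(\partial_{p_i}g)^2\;.
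\end{equation}

\subsection{The free oscillator}

The energy of the middle oscillator and the two amplitudes found above are
measured by
\[
h=\frac{p_1^2}{2}+\frac{|q_1|^{2k}}{2k}\;,\qquad E=1+h\;,\qquad
A=E^{\frac1k-\frac12}\;,\qquad M=E^{\frac3{2k}-1}=A^2E^{-\frac1{2k}}\;.
\]

\begin{lemma}\label{lem:ab}
For every $k>1$ there are $C^2$ functions $a,b$ of $(p_1,q_1)$, smooth if $k$
is an integer, such that $r=\CL a-q_1$, $s=\CL b-a$ and $D=\hf(a^2-q_1b)$
satisfy
\begin{gather}
|a|\les A\;,\qquad |b|\les M\;,\qquad
|r|+|s|\les M+\min\{1,M\}\,(|q_0|+|q_2|)\;,\label{e:sizes}\\
|D|\les A^2\;,\qquad D\ge cA^2-CM\;.\label{e:D}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q$ solve $\ddot Q=-Q|Q|^{2k-2}$ with $Q(0)=0$ and $\dot Q(0)=\sqrt2$, and
let $\tau$ be its first positive zero. Then $Q$ is $C^3$ (smooth if $k$ is an
integer), it is odd, and $Q(\tau-t)=Q(t)$. Define $B\colon\R\to\R$ by
\[
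\ddot B=Q\;,\qquad B(0)=B(\tau)=0\;.
\]
The functions $B(t)+B(-t)$ and $B(t)-B(\tau-t)$ are affine. The first is even
and vanishes at $0$, and the second vanishes at $0$ and $\tau$, so both are
zero. Hence $B(t+\tau)=-B(t)$, and likewise for $Q$. Since $Q>0$ on
$(0,\tau)$, the function $B$ is strictly convex on $[0,\tau]$. It is therefore
negative on $(0,\tau)$, with nonzero slope at both ends. This shows that the
$\tau$-periodic function $\dot B^2-QB$ is positive on $[0,\tau]$, so that
\begin{equation}\label{e:convex}
\inf_{\R}\,(\dot B^2-QB)>0\;.
\end{equation}

We parametrise $\R^2\setminus\{0\}$ by $h>0$ and $\theta\in\R/2\tau\mathbf Z$
through
\[
p_1=h^{\frac12}\dot Q(\theta)\;,\qquad q_1=h^{\frac1{2k}}Q(\theta)\;.
\]
This is a $C^2$ bijection. Since $\hf\dot Q^2+\frac1{2k}|Q|^{2k}=1$, its
Jacobian is $h^{\frac1{2k}-\frac12}\neq0$, so it is a diffeomorphism, and
\[
X=h^{\frac12-\frac1{2k}}\partial_\theta\;,\qquad
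\partial_{p_1}=h^{\frac12}\dot Q\,\partial_h
 -\tfrac1{2k}h^{-\frac12}Q\,\partial_\theta\;.
\]
Fix a smooth $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and
set
\[
a=\chi(h)\,h^{\frac1k-\frac12}\dot B(\theta)\;,\qquad
b=\chi(h)\,h^{\frac3{2k}-1}B(\theta)\;.
\]
Then $|a|\les A$, $|b|\les M$, $Xa=\chi(h)q_1$ and $Xb=a$, whence
\[
r=(\chi(h)-1)q_1+(q_0+q_2-2q_1)\,\partial_{p_1}a\;,\qquad
s=(q_0+q_2-2q_1)\,\partial_{p_1}b\;.
\]
The operator $\partial_{p_1}$ lowers the power of $h$ by $\hf$ and $M\le A$,
so $|\partial_{p_1}a|+|\partial_{p_1}b|\les E^{\frac1k-1}\le\min\{1,M\}$. As
$|q_1|\les E^{\frac1{2k}}$, this gives \eqref{e:sizes} and $|D|\les A^2$.
Finally, for $h\ge2$ we have $D=\hf h^{\frac2k-1}(\dot B^2-QB)\ge cA^2$ by
\eqref{e:convex}. On the compact set $\{h\le2\}$, the lower bound in
\eqref{e:D} holds as soon as $C$ is large enough.
\end{proof}

\subsection{Four identities}

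The Lyapunov functions are assembled from
\[
\bar p_i=p_i-a\;,\qquad e_i=\hf\bar p_i^2+V(q_i)\;,\qquad
G_i=b\,(p_i-\hf a)\;.
\]
We have $\CL\bar p_i=-f_i-r$ and $\CL(p_i-\hf a)=\hf q_1-f_i-\hf r$. The
product rule and \eqref{e:power} therefore give
\begin{align}
\CL(q_i\bar p_i)&=p_i^2-ap_i-q_i(f_i+r)\;,\label{e:I1}\\
\CL G_i&=ap_i-D+R_i\;,\qquad R_i=s\,(p_i-\hf a)-b\,(f_i+\hf r)\;,
 \label{e:I2}\\
\CL e_i&=\gamma_i(T_i-p_i^2)+af_i-\bar p_ir\;,\label{e:I3}\\
\CL\bigl(bV'(q_i)\bigr)&=aV'(q_i)+sV'(q_i)+bV''(q_i)p_i\;.\label{e:I4}
\end{align}
Identity \eqref{e:I2} is the source of the dissipation. Its unwanted term
$ap_i$ will be cancelled by \eqref{e:I1} when $k<2$, and by \eqref{e:I3} when
$k\ge2$.

\section{Existence of an invariant measure}\label{sec:exist}

\subsection{From a Lyapunov function to an invariant measure}

The drift in \eqref{e:main} is locally Lipschitz and $\CL H\le C$. Solutions
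are thus global, and their transition probabilities $P_t$ are Feller. We
recall the usual Krylov--Bogoliubov argument.

\begin{proposition}\label{prop:KB}
Let $\CV\ge0$ be a $C^2$ function with $\CL\CV\le C-cH^{\alpha'}$ for some
$\alpha'>0$. Then the measures $\mu_t=\frac1t\int_0^tP_u(0,\cdot\,)\,du$,
$t\ge1$, are tight. Each of their limit points $\mu$ as $t\to\infty$ is
invariant and satisfies $\int H^{\alpha'}d\mu<\infty$.
\end{proposition}

\begin{proof}
Apply It\^o's formula to $\CV$ up to the exit time from a ball, and let the
radius tend to infinity. This gives $c\int H^{\alpha'}d\mu_t\le C+\CV(0)/t$.
Tightness follows because $H$ has compact sublevel sets, and the bound passes
to weak limits. Limit points of time averages of a Feller semigroup are
invariant \cite[Section~3.1]{DPZ96}.
\end{proof}

\subsection{The Lyapunov function}

For $k\ge2$ the functions $a$ and $b$ are bounded, and the outer oscillators
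can be handled like ordinary damped particles.

\begin{proposition}\label{prop:U}
Let $k\ge2$ and $\eps=\hf\min\{1,\gamma_0,\gamma_2\}$. The function
\[
U=1+\sum_i(e_i+\eps q_i\bar p_i)\ge1
\]
is bounded above and below by positive multiples of
$1+\sum_i(p_i^2+|q_i|^{2k})$. For every integer $N\ge2$ one has
$\CL U^N\le C-cU^N$.
\end{proposition}

\begin{proof}
The first claim holds because $|q_i\bar p_i|\le e_i$ and $a$ is bounded.
Together with \eqref{e:sizes} and $M\le1$, it yields
\begin{equation}\label{e:Usizes}
|p_i|+|\bar p_i|\les U^{\frac12}\;,\qquad |q_i|+|r|\les U^{\frac1{2k}}\;,
\qquad |V'(q_i)|+|f_i|\les U^{1-\frac1{2k}}\;.
\end{equation}
By \eqref{e:I1} and \eqref{e:I3},
\[
\CL(e_i+\eps q_i\bar p_i)=-(\gamma_i-\eps)p_i^2-\eps q_iV'(q_i)
 +\bigl[\gamma_iT_i+af_i-\bar p_ir-\eps(ap_i+\gamma_iq_ip_i+q_ir)\bigr]\;.
\]
The bracket is $O(U^{1-\frac1{2k}})$ by \eqref{e:Usizes}, so $\CL U\le C-cU$.
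Since $(\partial_{p_i}U)^2\les U$, formula \eqref{e:power} gives
$\CL U^N\le CU^{N-1}-cU^N$, and the claim follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theo:main}
Let $k>1$ and let $n\ge2$ be an even integer. There exist a $C^2$ function
$\CV\colon\R^6\to[0,\infty)$, smooth if $k$ is an integer, and constants
$c,C>0$ such that
\[
\CV\ge cH^n-C\;,\qquad \CL\CV\le C-cH^{\alpha'}\;,\qquad
\alpha'=n-2+\tfrac2k\;.
\]
\end{theorem}

\begin{proof}
\emph{The case $1<k<2$.} With $\eps=\frac14\min\{\gamma_0,\gamma_2\}$, we take
\[
\CV=\CW^n\;,\qquad \CW=H+\eps\sum_i(q_i\bar p_i+G_i)\;.
\]
All errors will be compared with $Z=A^2+|q_0|^{2k}+|q_2|^{2k}$, which
satisfies $1\le Z\les1+H$. The inequality $k+\frac1k>2$ says that
$3-2k<\frac2k-1$. Hence $M^{2k}=E^{3-2k}\le Z^{1-\delta}$ for some
$\delta\in(0,1)$, and \eqref{e:sizes} gives
\begin{equation}\label{e:Zsizes}
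|b|\les M\le Z^{\frac{1-\delta}{2k}}\;,\quad
|q_i|+|r|+|s|\les Z^{\frac1{2k}}\;,\quad |a|\les Z^{\frac12}\;,\quad
|V'(q_i)|\les Z^{1-\frac1{2k}}\;.
\end{equation}
Adding \eqref{e:I1} and \eqref{e:I2}, we find
\begin{align*}
\CL(q_i\bar p_i+G_i)={}&p_i^2-q_iV'(q_i)-D
 +\bigl(s-\gamma_i(q_i+b)\bigr)p_i\\
&-bV'(q_i)-(q_i+\hf b)\,r-\hf sa\;.
\end{align*}
By \eqref{e:Zsizes}, the last term of the first line is at most
$p_i^2+CZ^{\frac1k}$. The three terms of the second line are
$O(Z^{1-\frac\delta{2k}})$, $O(Z^{\frac1k})$ and $O(Z^{\frac12+\frac1{2k}})$.
Moreover $q_iV'(q_i)+D\ge|q_i|^{2k}+cA^2-CZ^{\frac1{2k}}$ by \eqref{e:D}. All
these powers of $Z$ are smaller than $1$, so that
\[
\sum_i\CL(q_i\bar p_i+G_i)\le2(p_0^2+p_2^2)-cZ+C\;.
\]
We combine this with \eqref{e:LH} to obtain
\begin{equation}\label{e:soft}
\CL\CW\le C-c\,(p_0^2+p_2^2+Z)\le C-cH^{\frac2k-1}\;.
\end{equation}
The second inequality holds because $H\les E+\sum_i(p_i^2+|q_i|^{2k})$ and
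$0<\frac2k-1<1$.

It also follows from \eqref{e:Zsizes} that
$\CW=H+O\bigl((1+H)^{\frac12+\frac1{2k}}\bigr)$, and that
$\partial_{p_i}\CW=p_i+\eps(q_i+b)$ satisfies
$(\partial_{p_i}\CW)^2\les p_i^2+Z\les1+H$. For large $H$ we thus have
$H/2\le\CW\le2H$ and, by \eqref{e:power} and \eqref{e:soft},
\[
\CL\CV\le-cH^{\alpha'}+CH^{n-1}\;.
\]
Since $\alpha'>n-1$, both required bounds hold outside a compact set, hence
everywhere once $C$ is increased.

\medskip\noindent
\emph{The case $k\ge2$.} Let $\delta=\frac1{2k}$, let $U$ be as in
Proposition~\ref{prop:U}, and fix an integer $N>(n+1)\alpha'/\delta$. Note
that $N>n>\alpha'>\delta$. We take
\[
\CV=\CW^n+U^N\;,\qquad \CW=H+\sum_i\bigl(bV'(q_i)+\gamma_iG_i-e_i\bigr)\;.
\]
Combine \eqref{e:LH} with \eqref{e:I2}--\eqref{e:I4}. The terms
$\gamma_i(T_i-p_i^2)$ cancel, and so do the terms
$af_i=aV'(q_i)+\gamma_iap_i$. What is left is
\[
\CL\CW=-(\gamma_0+\gamma_2)D
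 +\sum_i\bigl(\bar p_ir+sV'(q_i)+bV''(q_i)p_i+\gamma_iR_i\bigr)\;.
\]
Every product in the sum, including the two that make up $R_i$, has a factor
$b$, $r$ or $s$, which is $O(MU^{1/2})$ by \eqref{e:sizes}. The remaining
factor is $O(U^{3/2})$ by \eqref{e:Usizes} and $|V''(q_i)|\les U$. The sum is
therefore $O(MU^2)$. Since $M=A^2E^{-\delta}$, we deduce from \eqref{e:D} that
\begin{equation}\label{e:stiff}
\CL\CW\le-cA^2+CA^2E^{-\delta}U^2\;,\qquad |\CL\CW|\les A^2U^2\;.
\end{equation}

Next, $\partial_{p_i}\CW=a+\gamma_ib$ is bounded, and the definitions of $H$
and $\CW$ show that
\begin{equation}\label{e:WE}
|H-E|+|\CW-E|\les q_1^2+U\les E^{\frac12}+U\les E^{1-\delta}U\;.
\end{equation}
In particular $|\CW|\les EU$ and
$\CW^{n-1}=E^{n-1}+O(E^{n-1-\delta}U^{n-1})$. We insert these bounds and
\eqref{e:stiff} into \eqref{e:power}. As $E^{n-1}A^2=E^{\alpha'}$ and
$n-2<\alpha'-\delta$, this gives
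\begin{align*}
\CL\CW^n&=nE^{n-1}\CL\CW+O\bigl(E^{\alpha'-\delta}U^{n+1}\bigr)
 +O\bigl((EU)^{n-2}\bigr)\\
&\le-cE^{\alpha'}+CE^{\alpha'-\delta}U^{n+1}\;.
\end{align*}
By Young's inequality,
$\CL\CW^n\le-cE^{\alpha'}+CU^{(n+1)\alpha'/\delta}$. Our choice of $N$,
Proposition~\ref{prop:U} and the bound $H\les E+U$ now yield
\[
\CL\CV\le C-c\,(E^{\alpha'}+U^N)\le C-cH^{\alpha'}\;.
\]
Finally, \eqref{e:WE} gives $E\le|\CW|+C(E^{1/2}+U)$, so that
$E\les|\CW|+U$. Hence $H^n\les\CW^n+U^n\le\CV$.

In both cases the regularity of $\CV$ follows from that of $a$ and $b$, since
$V\in C^2$ for $k>1$ and $V'\in C^2$ for $k\ge2$.
\end{proof}

\begin{remark}
For $n=2$, the Lyapunov function is $\CW^2$ if $k<2$, and it can be taken to
be $\CW^2+U^{13}$ for all $k\ge2$.
\end{remark}

\begin{corollary}
For every $k>1$, the system \eqref{e:main} has an invariant probability
measure under which all moments of $H$ are finite.
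\end{corollary}

\begin{proof}
Fix a limit point of the measures $\mu_t$ and apply
Proposition~\ref{prop:KB} with each even $n$.
\end{proof}

\subsection{Uniqueness}

The following statement is independent of Theorem~\ref{theo:main}. We include
it because H\"ormander's theorem does not apply directly when $k$ is not an
integer. The use of successive time derivatives of one position as coordinates
is in the spirit of the control argument of \cite{EPR99b}.

\begin{proposition}
If $k>3/2$, then \eqref{e:main} has at most one invariant probability measure.
\end{proposition}

\begin{proof}
The function $g(x)=2x+x|x|^{2k-2}$ is $C^2$, so
\[
y=\bigl(q_1,\;p_1,\;q_0+q_2-g(q_1),\;p_0+p_2-g'(q_1)p_1,\;q_2,\;p_2\bigr)
\]
is a $C^1$ change of coordinates on $\R^6$. Write
$\sigma_i=\sqrt{2\gamma_iT_i}$. The paths of $q_1$ and $p_1$ are $C^1$, so the
ordinary chain rule gives $dy_\ell=y_{\ell+1}\,dt$ for $\ell=1,2,3,5$, and
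\[
dy_4=u_4(y)\,dt+\sigma_0\,dw_0+\sigma_2\,dw_2\;,\qquad
dy_6=u_6(y)\,dt+\sigma_2\,dw_2\;,
\]
with continuous functions $u_4,u_6$. Let $z$ solve the same system, from the
same initial condition, with $u_4=u_6=0$. The noise acting on $(z_4,z_6)$ is
non-degenerate, and the other components are iterated integrals of these two.
Hence $z(t)$ is a non-degenerate Gaussian vector for every $t>0$.

By Girsanov's theorem, the processes $y$ and $z$, stopped on leaving any given
ball, have equivalent laws on $[0,t]$. Neither process explodes, so the laws of
$y(t)$ and $z(t)$ have the same null sets. All transition probabilities, and
therefore all invariant probability measures, are thus equivalent to Lebesgue
measure. If there were two invariant probability measures, there would be two
distinct ergodic ones, and these would be mutually singular
\cite[Section~3.2]{DPZ96}.
\end{proof}

\begin{thebibliography}{CEHR18}

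\bibitem[Car07]{Car07} P.~Carmona.
Existence and uniqueness of an invariant measure for a chain of oscillators in
contact with two heat baths.
\emph{Stochastic Process. Appl.} \textbf{117} (2007), 1076--1092.

\bibitem[CE16]{CE16} N.~Cuneo and J.-P.~Eckmann.
Non-equilibrium steady states for chains of four rotors.
\emph{Comm. Math. Phys.} \textbf{345} (2016), 185--221.

\bibitem[CEHR18]{CEHR18} N.~Cuneo, J.-P.~Eckmann, M.~Hairer and L.~Rey-Bellet.
Non-equilibrium steady states for networks of oscillators.
\emph{Electron. J. Probab.} \textbf{23} (2018), no.~55.

\bibitem[CEP15]{CEP15} N.~Cuneo, J.-P.~Eckmann and C.~Poquet.
Non-equilibrium steady state and subgeometric ergodicity for a chain of three
coupled rotors.
\emph{Nonlinearity} \textbf{28} (2015), 2397--2421.

\bibitem[DLS24]{DLS24} A.~Dymov, L.~Lokutsievskiy and A.~Sarychev.
Strict Lyapunov functions and energy decay in Hamiltonian chains with
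degenerate damping. arXiv:2406.19499 (2024).

\bibitem[DPZ96]{DPZ96} G.~Da~Prato and J.~Zabczyk.
\emph{Ergodicity for Infinite Dimensional Systems}.
Cambridge University Press, 1996.

\bibitem[EH00]{EH00} J.-P.~Eckmann and M.~Hairer.
Non-equilibrium statistical mechanics of strongly anharmonic chains of
oscillators.
\emph{Comm. Math. Phys.} \textbf{212} (2000), 105--164.

\bibitem[EPR99a]{EPR99a} J.-P.~Eckmann, C.-A.~Pillet and L.~Rey-Bellet.
Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat
baths at different temperatures.
\emph{Comm. Math. Phys.} \textbf{201} (1999), 657--697.

\bibitem[EPR99b]{EPR99b} J.-P.~Eckmann, C.-A.~Pillet and L.~Rey-Bellet.
Entropy production in nonlinear, thermally driven Hamiltonian systems.
\emph{J. Statist. Phys.} \textbf{95} (1999), 305--331.

\bibitem[Hai09]{Hai09} M.~Hairer.
How hot can a heat bath get?
\emph{Comm. Math. Phys.} \textbf{292} (2009), 131--177.

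\bibitem[HM09]{HM09} M.~Hairer and J.~C.~Mattingly.
Slow energy dissipation in anharmonic oscillator chains.
\emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 999--1032.
Section numbers refer to arXiv:0712.3884.

\bibitem[MSH02]{MSH02} J.~C.~Mattingly, A.~M.~Stuart and D.~J.~Higham.
Ergodicity for SDEs and approximations: locally Lipschitz vector fields and
degenerate noise.
\emph{Stochastic Process. Appl.} \textbf{101} (2002), 185--232.

\bibitem[RT02]{RT02} L.~Rey-Bellet and L.~E.~Thomas.
Exponential convergence to non-equilibrium stationary states in classical
statistical mechanics.
\emph{Comm. Math. Phys.} \textbf{225} (2002), 305--329.

\bibitem[Vil09]{Vil09} C.~Villani.
Hypocoercivity.
\emph{Mem. Amer. Math. Soc.} \textbf{202} (2009), no.~950.

\end{thebibliography}

\end{document}
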